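\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\Loss}{\textsc{Loss}}
\newcommand{\tD}{\tilde D}
\newcommand{\tF}{\tilde F}
\newcommand{\tw}{\tilde w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{Pr}}

\title{Strong Revenue Monotonicity Holds to First Order:\\ Tight Bounds for All Single-parameter Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that Myerson's auction is designed for a prior that underestimates the true value distribution. How far can its revenue fall below what the prior predicts? Chen, Huang, Majdi, and Yan bounded this loss by $\epsilon$ when the two distributions are $\epsilon$-close. We improve the bound to $\epsilon^2$ for every single-parameter auction. We further determine the worst-case loss up to constant factors at every distance, for both of their notions of closeness, with and without downward-closedness. We also characterize the polytopes of feasible allocations for which there is never a loss; among all set systems, they are the generalized matroids. As an application, an empirical Myerson auction attains the optimal sample complexity, without logarithmic factors, under downward-closed constraints and under general constraints.
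\end{abstract}

\section{Introduction}

Myerson's theory \cite{Myerson} explains how to maximize revenue when the bidders' values are independent and their distributions are known. The auctioneer converts each bid into an ironed virtual value, picks the feasible allocation of largest virtual welfare, and charges threshold payments. This recipe works under any feasibility constraint. Its guarantee, however, presumes that the prior is correct.

\subsection{Inaccurate Prior and Revenue Monotonicity}

A cautious auctioneer may design the auction $M_{\tD}$ for a prior $\tD$ that is stochastically dominated by the true distribution $D$. The prior predicts revenue $\OPT(\tD)$, and the shortfall is
\[
 \Loss=\OPT(\tD)-M_{\tD}(D).
\]
\emph{Strong revenue monotonicity} says that the loss is never positive. Devanur, Huang, and Psomas \cite{DHP} proved it for matroids. Chen, Huang, Majdi, and Yan \cite{CHMY} showed that no other downward-closed set system has this property. They also gave an approximate version: if $D$ and $\tD$ are $\epsilon$-close and $\epsilon\le1$, then $\Loss\le\epsilon$. To our knowledge this is the best previous bound. \emph{Is the loss really linear in the error of the prior?}

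\paragraph{Our Contribution.}
It is not. We prove $\Loss\le\epsilon^2$ under every feasibility constraint and for every $\epsilon$ (Theorem~\ref{thm:upper}). This is tight even for downward-closed constraints. Table~\ref{tab:loss} gives the worst-case loss in all regimes. Our lower bounds (Theorem~\ref{thm:lower}) assume $n\ge200$ bidders and use fractional allocations, as the model of \cite{CHMY} allows.

The table includes a correction. For CDFs that differ by at most $\lambda/n$, Theorem~3.5 of \cite{CHMY} states a bound of $\lambda$. This holds for downward-closed constraints but fails in general (Remark~\ref{rem:correction}). The right order has an extra factor of the rank $k$ and, perhaps surprisingly, a logarithm.

\begin{table}[ht]
\centering
\caption{Worst-case loss with $n$ bidders and rank at most $k$.}
\label{tab:loss}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
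Closeness & Constraint & Bound in \cite{CHMY} & \textbf{This Paper}\\
\midrule
$\epsilon$-close & Downward-closed & $\epsilon$ & $\Theta(\min\{\epsilon^2,\epsilon,k\})$\\
 & General & $\epsilon$ & $\Theta(\min\{\epsilon^2,k\})$\\
Uniformly $\frac\lambda n$-close & Downward-closed & $\lambda$ & $\Theta(\min\{\lambda^2,\lambda,k\})$\\
 & General, $\lambda\le1$ & $\lambda$ (incorrect) & $\Theta(k\lambda^2\log\frac2\lambda)$\\
 & General, $\lambda>1$ & $\lambda$ (incorrect) & $\Theta(k)$\\
\bottomrule
\end{tabular}
\end{table}

The proofs start from an identity that writes the loss as a second-order Taylor remainder minus a nonnegative slack. The same identity removes both hypotheses from the characterization in \cite{CHMY}. An arbitrary polytope of allocations is strongly revenue monotone if and only if each edge direction has at most one positive and at most one negative entry (Theorem~\ref{thm:char}). We also characterize all downward-closed convex sets. For curved sets that are not downward-closed we have only a sufficient condition, and we show that it is not necessary.

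\subsection{Sample Complexity}

Cole and Roughgarden \cite{CR} asked how many samples are needed to learn a nearly optimal auction. For additive error $\epsilon$ and constant failure probability, the bounds of \cite{CHMY}, which improve on \cite{GN,GHZ}, are $O(\frac{nk}{\epsilon^2}\log\frac{nk}\epsilon)$ for downward-closed constraints and $O(\frac{nk^2}{\epsilon^2}\log^2\frac{nk}\epsilon)$ in general.

\paragraph{Our Contribution.}
We obtain $O(nk/\epsilon^2)$ and $O(nk^2/\epsilon^2)$ (Theorem~\ref{thm:sample}). These match the lower bounds of Guo, Huang, and Zhang \cite{GHZ} and of \cite[Theorem~4.4]{CHMY}, respectively. The algorithm adds one zero to each bidder's samples and runs Myerson's auction.

\subsection{Related Works}

Coupling the two distributions and accounting for revenue in virtual values goes back to the amortized analysis of \cite{DHP}. From \cite{CHMY} we borrow the slicing of an allocation rule into threshold layers, the Cauchy--Schwarz step in the linear bound, and the all-or-nothing constraint used in our first example.

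Our first-order term is a form of VCG revenue. Ausubel and Milgrom \cite{AM} related the monotonicity of VCG revenue to submodularity of welfare, and Dughmi, Roughgarden, and Sundararajan \cite{DRS} related it to matroids. Arsenis, Drosis, and Kleinberg \cite{ADK} characterized matroids by robustness to misspecified bidders. The connection between edges with two nonzero entries and submodular support functions is known from polybasic polyhedra \cite{FMTK}. Robustness to nearby priors without dominance is studied in \cite{BCD,MMPT}. With several items, even the optimal revenue is not monotone \cite{HR}.

\section{Preliminaries}

\paragraph{Notations.}
We identify a distribution with its CDF. All value distributions are products on $[0,1]^n$, and $D\succeq\tD$ means $D_i\le\tD_i$ pointwise for all $i$. We write $s^+=\max\{s,0\}$ and $s^-=(-s)^+$, coordinatewise for vectors, and $\E[Z;A]=\E[Z\mathbf 1_A]$.

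\subsection{Single-parameter Auctions}

The feasible allocations form a nonempty compact convex set $\X\subseteq[0,1]^n$. The number $k\in[1,n]$ is an upper bound on the \emph{rank} $\max_{x\in\X}\|x\|_1$. The set is \emph{downward-closed} if $0\le x'\le x\in\X$ implies $x'\in\X$.

In a truthful auction, a bidder's allocation $x_i$ is nondecreasing in its bid, and it pays $v_ix_i(v)-\int_0^{v_i}x_i(z,v_{-i})\,dz$. Revenue therefore lies in $[0,k]$. We write $M(D)$ for the expected revenue of auction $M$ and $\OPT(D)$ for its maximum. Translating $\X$ changes no payment, so we assume that for each $i$ there is a point $x^{(i)}\in\X$ with $x^{(i)}_i=0$. The \emph{support function} of $\X$ is
\[
 h(w)=\max_{x\in\X}\ip xw .
\]

\paragraph{Optimal Auction.}
Let $\varphi_i$ be the ironed virtual value function of $\tD_i$. That is, $\varphi_i(v)$ is the right derivative of the concave hull of the revenue curve at quantile $1-\tD_i(v)$, and is $-\infty$ if $\tD_i(v)=0$. Let $\tw_i=\varphi_i(\tilde v_i)$ for $\tilde v_i\sim\tD_i$, and let $\tF_i$ be its CDF. We use the following standard facts from Myerson's theory \cite{Myerson}.
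\begin{enumerate}
\item[(V1)] The function $\varphi_i$ is nondecreasing, $\varphi_i(v)\le v$, and $\E\tw_i\ge0$. Hence $\int_{-\infty}^1\tF_i\le1$, and $\tF_i(s)\le1/(1-s)$ for $s<1$.
\item[(V2)] If an open or closed upper half-line $J$ meets the range of $\varphi_i$, and $p=\inf\{v:\varphi_i(v)\in J\}$, then $p\Pr[\tw_i\in J]=\E[\tw_i;\tw_i\in J]$.
\item[(V3)] Every finitely supported distribution on $(-\infty,1]$ with nonnegative mean is the law of $\tw_i$ for some $\tD_i$: assign the value $\E[\tw_i\mid\tw_i\ge s]$ to the level $s$.
\end{enumerate}
Given virtual values $w$, the auction $M_{\tD}$ picks a maximizer $x(w)$ of $\ip xw$ over $\X$. If some coordinates are $-\infty$, it first minimizes their total allocation. Our results hold for every measurable choice of $x(w)$. We have $M_{\tD}(\tD)=\OPT(\tD)=\E h(\tw)$.

\subsection{Set Systems and Generalized Matroids}

For $a\le b$ that differ in exactly two coordinates $i,j$, define the \emph{mixed difference}
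\[
 \Gamma(a,b)=h(a)+h(b)-h(a_i,b_{-i})-h(a_j,b_{-j}).
\]
The function $h$ is \emph{submodular} if all its mixed differences are nonpositive.

A set system is represented by the convex hull of its indicator vectors. It is a \emph{generalized matroid} if every edge of this hull is parallel to a unit vector or to the difference of two unit vectors; see \cite{FT,Fujishige} for equivalent definitions. The independent sets, the bases, and the spanning sets of a matroid are examples. The downward-closed examples are exactly the matroids.

\subsection{Close Distributions}

Following \cite{CHMY}, $D$ and $\tD$ are \emph{$\epsilon$-close} if for all $i$, at every value,
\[
 |D_i-\tD_i|\le\sqrt{\tfrac\alpha4\min\{D_i(1-D_i),\tD_i(1-\tD_i)\}}+\tfrac\alpha2,
 \qquad\text{where }\alpha=\frac{\epsilon^2}{nk}.
\]
They are \emph{uniformly $\eta$-close} if $|D_i-\tD_i|\le\eta$ throughout. We always write $\eta=\lambda/n$. The uniform notion in \cite{CHMY} corresponds to $\lambda=\epsilon\sqrt{n/k}$.

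\begin{lemma}\label{lem:close}
If $D\succeq\tD$ and they are $\epsilon$-close, then $(\tD_i-D_i)^2\le\alpha\tD_i(1-D_i)$.
\end{lemma}
\begin{proof}
Let $d=\tD_i-D_i$ and $m=\tD_i(1-D_i)$. Then $m\ge D_i(1-D_i)$ and $m\ge d$. Multiplying the definition by $d$ gives $d^2\le\frac12d\sqrt{\alpha m}+\frac12\alpha m$, which forces $d\le\sqrt{\alpha m}$.
\end{proof}

\section{Strong Revenue (Non-)Monotonicity}

\subsection{A Revenue Identity}

Let $w_i=\varphi_i(v_i)$ for $v_i\sim D_i$. These are the virtual values that $M_{\tD}$ computes on the true population. Assume that they are integrable, which holds if $D\succeq\tD$. Let $F_i$ be the CDF of $w_i$, and let $\delta_i=\tF_i-F_i$. Since $\varphi_i$ is monotone, dominance and pointwise bounds relating $D_i$ and $\tD_i$ carry over to $F_i$ and $\tF_i$.

For $\tau\in[0,1]$, let $w^\tau$ have independent coordinates with CDFs $F_i+\tau\delta_i$. Define the polynomial
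\[
 f(\tau)=\E h(w^\tau).
\]

Fix $i$ and $w_{-i}$. The function $s\mapsto x_i(s,w_{-i})$ is a subgradient of $h(\cdot,w_{-i})$, so it is nondecreasing. Comparison with $x^{(i)}$ shows that it tends to $0$ as $s\to-\infty$. For $y\in(0,1)$, define a \emph{layer} by
\[
 J=\{s:x_i(s,w_{-i})>y\},\qquad t=\min\{1,\inf J\},\qquad p=\inf\{v:\varphi_i(v)\in J\},
\]
with $p=t$ if there is no such $v$. By (V1), $t\le p\le1$. For $s\le1$ we have
\begin{equation}\label{eq:layer}
 \int_0^1(s-t)^+dy=h(s,w_{-i})-h(-\infty,w_{-i}),\qquad h(-\infty,w_{-i})\ge\ip{x^{(i)}}w,
\end{equation}
where $h(-\infty,w_{-i})$ denotes the limit. Let $\Delta_i(J)=\Pr[w_i\in J]-\Pr[\tw_i\in J]$. Write $\E_\tau$ for the expectation over bidder $i$'s layer when $y$ is uniform and the others' virtual values are $w^\tau_{-i}$.

\begin{lemma}\label{lem:identity}
We have $\Loss=R-S$, where
\[
 R=f(1)-f(0)-f'(0),\qquad S=\sum_i\E_0\big[(p-t)\Delta_i(J)\big].
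\]
If $D\succeq\tD$, then $S\ge0$.
\end{lemma}
\begin{proof}
Payments are linear in the allocation rule, and each layer acts as a posted price $p$. By (V2), a layer earns
\begin{align*}
 p\Pr[w_i\in J]&=\E[\tw_i;\tw_i\in J]+p\Delta_i(J)\\
 &=\E[w_i;w_i\in J]+\E(\tw_i-t)^+-\E(w_i-t)^++(p-t)\Delta_i(J).
\end{align*}
Averaging over layers and using \eqref{eq:layer}, bidder $i$ pays
\[
 \E[w_ix_i(w)]+\E\big[h(\tw_i,w_{-i})-h(w)\big]+\E_0\big[(p-t)\Delta_i(J)\big].
\]
Summed over $i$, the three terms are $f(0)$, $f'(0)$, and $S$. Finally, $\OPT(\tD)=f(1)$, and dominance gives $\Delta_i(J)\ge0$.
\end{proof}

The same computation gives
\begin{equation}\label{eq:first}
 f'(\tau)=-\sum_i\E_\tau\int_t^1\delta_i(s)\,ds=-\sum_i\int_{-\infty}^1\delta_i(s)\,\E x_i(s,w^\tau_{-i})\,ds.
\end{equation}

\subsection{Characterization of Strong Revenue Monotonicity}

\begin{theorem}\label{thm:char}
If $h$ is submodular, then $\X$ satisfies strong revenue monotonicity. The converse holds if $\X$ is a polytope or is downward-closed.

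For a polytope, both properties are equivalent to the condition that every edge direction has at most one positive and at most one negative entry. In particular, a set system is strongly revenue monotone if and only if it is a generalized matroid.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Couple the bidders independently so that $\tw\le w$. Then
\[
 R=\E\Big[\sum_i\big(h(w)-h(\tw_i,w_{-i})\big)-\big(h(w)-h(\tw)\big)\Big].
\]
Lowering the coordinates one at a time shows that the bracket is nonpositive when $h$ is submodular. Lemma~\ref{lem:identity} then gives $\Loss\le0$.

\emph{The edge condition implies submodularity.} Increase $w_j$ along a generic line. The maximizer moves along edges $e$ with $e_j>0$, so $e_i\le0$ for all $i\ne j$. Thus $x_i$ is nonincreasing in $w_j$ on almost every line. Integrating over $w_i$ and using the continuity of $h$ shows that all mixed differences are nonpositive.

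\emph{Necessity for polytopes.} Suppose that an edge has direction $e=x^1-x^0$ with $e_1,e_2>0$. Choose $c$ whose set of maximizers is exactly this edge. For a small $\rho>0$, let
\[
 a=c-\rho\,(1/e_1,1/e_2,0,\dots,0),\qquad b=c+2\rho\,(1/e_1,1/e_2,0,\dots,0).
\]
The unique maximizer at $a$ is $x^0$. For $i=1,2$, the unique maximizer along the segment from $(a_i,b_{-i})$ to $b$ is $x^1$. Hence $\Gamma(a,b)=-\ip ea=2\rho$.

Let $C$ bound all $|a_i|$ and $|b_i|$, and let $\sigma\to0$. Each $\tw_i$ equals $1$ with probability $C\sigma$. For $i\le2$, it also equals $\sigma b_i$ with probability $\sqrt\sigma$. The remaining mass is on $\sigma a_i$. The means are nonnegative, so (V3) applies. Obtain $D$ by moving all mass from $\sigma a_i$ to $\sigma b_i$ for $i\le2$.

Up to a factor $1-o(1)$, the remainder $R$ is the expected mixed difference in the first two coordinates. This difference is $2\rho\sigma$, except on an event of probability $O(\sigma)$ where it is $O(\sigma)$. So $R=2\rho\sigma+o(\sigma)$.

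A layer contributes to $S$ only if $i\le2$ and $J$ contains $\sigma b_i$ but not $\sigma a_i$. This requires another coordinate to equal $1$, which has probability $O(\sigma)$. For such a layer, $p=\E[\tw_i\mid\tw_i\ge\sigma b_i]=O(\sqrt\sigma)$ and $t\ge\sigma a_i$. Hence $S=O(\sigma^{3/2})$, and the loss is positive for small $\sigma$.

\emph{Necessity for downward-closed sets.} Here $h(w)=h(w^+)$. If $h$ is not submodular, then after scaling and relabeling, $\Gamma(a,b)>0$ for some $a\le b$ in $[0,1]^n$ that differ in coordinates $1$ and $2$. For $i\le2$, take a grid $a_i=s_0<\dots<s_m=b_i$ with mesh below $\Gamma(a,b)/2$, and give $s_l$ probability proportional to $\sigma^l$. Let $\tw_i=b_i$ for $i>2$, and let $w=b$ surely. As $\sigma\to0$, we have $R\to\Gamma(a,b)$, and the value of level $s_l$ tends to $s_l$. So $\limsup S$ is at most twice the mesh, and the loss is eventually positive.
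\end{proof}

\begin{remark}[The converse needs a hypothesis]
Let
\[
 \X=\big\{x\in[0,1]^3:\max\{1-x_1,1-x_2\}^2+(1-x_3)^2\le1\big\}.
\]
Then $h(w)=\sum_iw_i+h_0(w^-)$, where $h_0(A)=\sqrt{(A_1+A_2)^2+A_3^2}$. This is not submodular, since $\sqrt5+1>2\sqrt2$. Yet $\X$ is strongly revenue monotone.

Indeed, $p\Delta_i(J)\ge0$, so bidder $i$ pays at least $\E[\tw_ix_i(\tw_i,w_{-i})]$. Taking $A=\tw^-$ and $B=w^-$, it suffices to show that
\[
 \sum_{i:A_i>0}A_i\,\partial_ih_0(A_i,B_{-i})\ge h_0(A)\qquad\text{for }0\le B\le A.
\]
Equality holds if $A_3=0$. Otherwise the left side is nonincreasing in $B_3$, so by homogeneity we may take $B_3=A_3=1$. Put $g(z)=\sqrt{1+z^2}$, $\beta=B_1+B_2$, $d_i=A_i-B_i$, and $\psi(z)=g'(\beta+z)$. The left side is
\[
 A_1\psi(d_1)+A_2\psi(d_2)+g(\beta)-\beta\psi(0)\ \ge\ g(\beta)+d_1\psi(d_1)+d_2\psi(d_2).
\]
Assume $d_1\le d_2$. Bound the increasing concave function $\psi$ by its tangent at $d_1$ on $[0,d_1]$, by $\psi(d_2)$ on $[d_1,d_2]$, and by its tangent at $d_2$ afterwards. This gives $\int_0^{d_1+d_2}\psi\le d_1\psi(d_1)+d_2\psi(d_2)$, which completes the proof.
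\end{remark}

\subsection{Approximate Strong Revenue Monotonicity}

We now prove the main theorem.

\begin{theorem}\label{thm:upper}
Consider any single-parameter auction and any $D\succeq\tD$.
\begin{enumerate}
\item[(a)] If they are $\epsilon$-close, then
\[
 M_{\tD}(D)\ge\OPT(\tD)-\epsilon^2 .
\]
If $\X$ is downward-closed, then also $\Loss\le\epsilon$.
\item[(b)] If they are uniformly $\frac\lambda n$-close and $0<\lambda\le1$, then $\Loss\le3k\lambda^2(4+\ln\frac1\lambda)$. If $\X$ is downward-closed, then $\Loss\le\min\{\lambda^2/2,\lambda\}$ for every $\lambda>0$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:identity} it suffices to bound $R$. The plan is to express $R$ through the off-diagonal entries of the Hessian of $h$. Convexity bounds these by the diagonal entries, which integrate to allocations.

Let $H$ be the convolution of $h$ with a smooth even probability density supported on $[-\sigma,\sigma]^n$. Then $H$ is smooth and convex with bounded Hessian, $\nabla H\in\X$, and $h\le H\le h+\sigma k$. Subscripts on $H$ denote partial derivatives.

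\begin{lemma}\label{lem:second}
We have $R=\lim_{\sigma\to0}\int_0^1(1-\tau)Q(\tau)\,d\tau$, where
\[
 Q(\tau)=\sum_{i\ne j}\int_{-\infty}^1\int_{-\infty}^1\delta_i(s)\,\delta_j(s')\,\E H_{ij}(s,s',w^\tau_{-ij})\,ds\,ds'.
\]
\end{lemma}
\begin{proof}
Replacing $h$ by $H$ changes $R$ by $O(\sigma nk)$. The expectation of $H$ is multilinear in the marginals, so
\[
 \frac{d^2}{d\tau^2}\E H(w^\tau)=\sum_{i\ne j}\iint\E H(s,s',w^\tau_{-ij})\,d\delta_i(s)\,d\delta_j(s').
\]
Integrating by parts in both variables turns this into $Q(\tau)$. Now apply Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Convexity gives $H_{ij}^2\le H_{ii}H_{jj}$. By Lemma~\ref{lem:close} and the AM--GM inequality,
\[
 \delta_i\delta_jH_{ij}\le\alpha\sqrt{\tF_i(1-F_i)\,\tF_j(1-F_j)\,H_{ii}H_{jj}}
 \le\frac\alpha2\Big((1-F_i)\tF_jH_{ii}+(1-F_j)\tF_iH_{jj}\Big).
\]
The two terms have the same sum over ordered pairs. Moreover $(1-\tau)(1-F_i(s))\le\Pr[w_i^\tau>s]$. Therefore
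\begin{align*}
 (1-\tau)Q(\tau)
 &\le\alpha\sum_j\int_{-\infty}^1\tF_j(s')\sum_{i\ne j}\int\Pr[w_i^\tau>s]\,\E H_{ii}(s,s',w^\tau_{-ij})\,ds\,ds'\\
 &\le\alpha\sum_j\int_{-\infty}^1\tF_j(s')\sum_{i\ne j}\E H_i(s',w^\tau_{-j})\,ds' \tag{$H_i\ge0$}\\
 &\le\alpha k\sum_j\int_{-\infty}^1\tF_j(s')\,ds' \tag{$\nabla H\in\X$}\\
 &\le\alpha nk=\epsilon^2. \tag{V1}
\end{align*}
Lemma~\ref{lem:second} gives $R\le\epsilon^2$.

Since $h$ is nondecreasing, $f(1)\le f(0)$ and $R\le-f'(0)$. If $\X$ is downward-closed, then $x_i(s,\cdot)=0$ for $s<0$. With $X_i(s)=\E x_i(s,w_{-i})\le1$, Eqn.~\eqref{eq:first} gives
\begin{equation}\label{eq:linear}
 R\le\sum_i\int_0^1\delta_i(s)X_i(s)\,ds.
\end{equation}
By monotonicity, $(1-F_i(s))X_i(s)\le\E x_i(w)$. Lemma~\ref{lem:close} and Cauchy--Schwarz now give $R\le\sum_i\sqrt{\alpha\E x_i(w)}\le\sqrt{\alpha nk}=\epsilon$.
\end{proof}

Part (b) must control very negative virtual values, for which we use one more lemma.

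\begin{lemma}\label{lem:ray}
Let $z$ be an integrable random vector with coordinates at most $1$. Let $a\in\R^n$, and let $x^a$ minimize $\ip ax$ over $\X$. Then $g(r)=\E H(z-ra)$ satisfies
\[
 \int_0^\infty rg''(r)\,dr\le(1+\sigma)k-\ip{x^a}{\E z}.
\]
\end{lemma}
\begin{proof}
The integral over $[0,\rho]$ equals $g(0)+\rho g'(\rho)-g(\rho)$. We have $g(0)\le(1+\sigma)k$, $g'(\rho)\le-\ip a{x^a}$, and $g(\rho)\ge\ip{x^a}{\E z}-\rho\ip a{x^a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Suppose first that $\X$ is downward-closed. Eqn.~\eqref{eq:linear} gives $R\le n\eta=\lambda$. Replacing all virtual values by their positive parts leaves $f$ unchanged and confines each $\delta_i$ to $[0,1]$. Since $H_{ij}\le\frac12(H_{ii}+H_{jj})$ and $\int H_{ii}\,ds\le1$, we get $Q\le n^2\eta^2$ and $R\le\lambda^2/2$.

Now let $\X$ be general. Write $u=1-s$, $u'=1-s'$, and $\ell=4+\ln\frac1\lambda$. Dominance and (V1) give $\E w^\tau\ge0$ and $0\le\delta_i(s)\le\min\{\eta,1/u\}$. We split the integrals in $Q$ into two regions.

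\emph{The region $\min\{u,u'\}\le n$.} Let $W(u)=k$ for $u\le2$, and $W(u)=\max\{u,n\}$ for $u>2$. Then
\[
 H_{ij}\le\frac12\Big(\frac{W(u)}{W(u')}H_{ii}+\frac{W(u')}{W(u)}H_{jj}\Big),
 \qquad
 \int_0^\infty\frac{\delta_j(1-u')}{W(u')}\,du'\le\eta\ell .
\]
By symmetry it suffices to consider the first term. Fix $j$ and $u'$. We bound $\sum_{i\ne j}\int W(u)\E H_{ii}\,du$ over the region, using $W(u)\le k+n\mathbf 1_{u>2}+u\mathbf 1_{u>n}$.
\begin{itemize}
\item The term $k$ contributes at most $nk$.
\item The term $n\mathbf 1_{u>2}$ contributes at most $n\sum_i\E H_i(-1,s',w^\tau_{-ij})$. Markov's inequality gives $\Pr[w_i^\tau\ge-1]\ge\frac12$, so this is at most $2n\sum_i\E H_i(s',w_{-j}^\tau)\le2nk$.
\item The term $u\mathbf 1_{u>n}$ occurs only if $u'\le n$. Apply Lemma~\ref{lem:ray} with $a$ the $i$-th unit vector and $z=(1,s',w^\tau_{-ij})$. The contribution is at most $\sum_i\big((1+\sigma)k+nx^{(i)}_j\big)$.
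\end{itemize}
These bounds do not depend on $u'$, and their sum over $j$ is at most $(5+\sigma)n^2k$. As $\delta_i\le\eta$, the region contributes at most $(5+\sigma)k\lambda^2\ell$.

\emph{The region $u,u'>n$.} Convexity gives $4uu'H_{ij}\le u^2H_{ii}+2uu'H_{ij}+u'^2H_{jj}$. Substitute $(u,u')=r(1,e^\omega)$, so that $du\,du'/(uu')=dr\,d\omega/r$. The expected right side is $r^2g''(r)$, where $g$ is as in Lemma~\ref{lem:ray} with $z=(1,1,w^\tau_{-ij})$ and $(a_i,a_j)=(1,e^\omega)$, the other entries of $a$ being zero. Also $\max\{u,u'\}\ge ne^{|\omega|}$, so $\delta_i\delta_j\le\eta^2\min\{1,e^{-|\omega|}/\lambda\}$. Each pair therefore contributes at most
\[
 \frac{(1+\sigma)k}4\,\eta^2\int_\R\min\{1,e^{-|\omega|}/\lambda\}\,d\omega\le\frac{1+\sigma}2\,k\eta^2\ell .
\]
In total $Q\le6k\lambda^2\ell$ for small $\sigma$, and Lemma~\ref{lem:second} finishes the proof.
\end{proof}

\subsection{Examples of Non-monotonicity}

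Together with the trivial bound $\Loss\le k$, Theorem~\ref{thm:upper} is tight in every regime.

\begin{theorem}\label{thm:lower}
Let $n\ge200$, $1\le k\le n$, and $\epsilon,\lambda>0$. For each row of Table~\ref{tab:loss}, there is an instance of that kind, with $D\succeq\tD$, whose loss is at least an absolute constant times the expression in the last column.
\end{theorem}

The proof consists of three examples.

\paragraph{Example 1 (All or Nothing).}
Let $\X$ be the segment from $0$ to $(\frac kn,\dots,\frac kn)$. Values are $0$ or $1$. Under $\tD$ a value is $0$ with probability $z\in(\frac1n,\frac2n)$, and under $D$ with probability $z-\frac\theta n$, where $0<\theta\le1$.

A profile with $j$ zeros has total virtual value $n-j/z$, so the auction allocates exactly when $j\le1$. Nobody pays when $j=0$. When $j=1$, the other $n-1$ bidders pay $k/n$ each. If zeros have probability $z'$, the revenue is thus $k(n-1)z'(1-z')^{n-1}$. As $z\downarrow1/n$, the loss tends to
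\[
 k\Big(1-\frac1n\Big)^n\Big(1-(1-\theta)\Big(1+\frac\theta{n-1}\Big)^{n-1}\Big)
 \ge\frac k4\big(1-(1-\theta)e^\theta\big)\ge\frac{k\theta^2}8 .
\]
For $\theta\le\frac12$, both probabilities satisfy $z'(1-z')\ge\frac1{4n}$. Hence the distributions are $\epsilon$-close for $\theta=\min\{\frac12,\frac\epsilon{4\sqrt k}\}$, and the loss is $\Omega(\min\{\epsilon^2,k\})$. They are uniformly $\frac\lambda n$-close for $\theta=\min\{1,\lambda\}$, and the loss is $\Omega(k\min\{\lambda^2,1\})$.

\begin{remark}\label{rem:correction}
Take $k=n$ and $\theta=1$. The loss is at least $n/4$ in the limit, whereas the uniform part of \cite[Theorem~3.5]{CHMY} would bound it by $1$. That proof invokes a lemma that requires a nonnegative virtual value at the threshold, which can fail without downward-closedness. The nonuniform part of that theorem is true in general, as it follows from Theorem~\ref{thm:upper}(a).
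\end{remark}

\paragraph{Example 2 (Downward-closed).}
Set
\[
 m=\max\{64,\lfloor k/3\rfloor\},\qquad b=\lfloor(n-1)/m\rfloor-1,\qquad\gamma=\frac k{4m}.
\]
Then $b\ge\max\{1,\frac n{4m}\}$ and $\frac1{256}\le\gamma\le1$. There are $m$ groups with $b$ members each. Each group has a \emph{rival} of deterministic value $\frac12-\sigma$. One \emph{extra} bidder has deterministic value $\frac14$. Any remaining bidders are never served. Let $\X$ be the downward closure of the convex hull of two types of allocation:
\begin{enumerate}
\item[(I)] give $\gamma$ to the extra bidder, and for each group give $\gamma$ to one member or to the rival;
\item[(II)] give $\gamma$ to every rival, and give $\gamma/2$ to one member of each group.
\end{enumerate}
The rank is at most $k$.

Let $q=\frac1{2b}$ and $0<\theta\le\frac1{16}$. Under $D$, a member has value $1$ with probability $q$, and value $0$ otherwise. Under $\tD$, mass $\theta q$ is moved from the value $1$ to the value $1-\theta/2$. The virtual values of $1$, $1-\theta/2$, and $0$ are $1$, $\frac12$, and negative, respectively.

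Suppose that the largest virtual value is $1$ in $T$ groups and is $\frac12$ in $Y$ groups. Divide virtual welfare by $\gamma$ and subtract $m(\frac12-\sigma)+\frac T2$. The best allocation of type (I) then gives $\frac14+\sigma(T+Y)$, and the best of type (II) gives $\frac Y4$. So type (I) is strictly better whenever $Y\le1$.

Under $D$ we have $Y=0$, and $Y\le1$ after any one member changes its bid. Hence a group with no member of value $1$ pays $\gamma(\frac12-\sigma)$ through its rival. A group with exactly one such member pays $\gamma(1-\theta/2)$, and a group with more pays $\gamma$. Define
\[
 \rho=1-(1-q)^b,\qquad\pi=(1-q+\theta q)^b-(1-q)^b,\qquad\pi_0=b\theta q(1-q)^{b-1}.
\]
Then $\pi_0\ge\theta/4$ and $0\le\pi-\pi_0\le\binom b2(\theta q)^2\le\theta^2/8$. Under $\tD$, the count $Y$ is binomial with parameters $m$ and $\pi$. As $\sigma\to0$,
\[
 \frac{M_{\tD}(D)}\gamma\to\frac14+\frac m2(1+\rho-\pi_0),\qquad
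 \frac{\OPT(\tD)}\gamma\to\frac{\E\max\{1,Y\}}4+\frac m2(1+\rho-\pi).
\]
Using $(1-\pi)^j\le1/(1+j\pi)$,
\[
 \E(Y-1)^+=\sum_{j=0}^{m-1}\pi\big(1-(1-\pi)^j\big)\ge\frac{(m\pi)^2}{4(1+m\pi)}\ge\frac{(m\theta)^2}{16(4+m\theta)}.
\]
Since $4+m\theta\le m/8$, the limiting loss is at least
\[
 \gamma\Big(\frac{(m\theta)^2}{64(4+m\theta)}-\frac{m\theta^2}{16}\Big)\ge\frac{\gamma\,(m\theta)^2}{128(4+m\theta)}.
\]

The CDFs differ by $\theta q$, and only at values where $D_i(1-D_i)$ and $\tD_i(1-\tD_i)$ are at least $q/4$. So the distributions are $\epsilon$-close if $m\theta\le\epsilon/12$, and uniformly $\frac\lambda n$-close if $m\theta\le\lambda/2$. The largest admissible $\theta$ gives losses $\Omega(\min\{\epsilon^2,\epsilon,k\})$ and $\Omega(\min\{\lambda^2,\lambda,k\})$.

\paragraph{Example 3 (Many Scales).}
It remains to obtain the logarithm when $\lambda$ is below a small constant. Let $L=\lfloor\log_{10}\frac1{2\lambda}\rfloor$, and let $\sigma>0$ be sufficiently small. Take two groups of $\lfloor n/3\rfloor$ bidders. All other bidders have deterministic value $1$.

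For $0\le j\le L+1$, the allocation $x^j$ gives $\frac k{4n}10^{-j}$ to each bidder in group~1 and $\frac k{4n}10^{j-L-1}$ to each bidder in group~2. The other bidders get equal shares that bring the total to $\frac k4(1+\sigma)$. Let $\X$ be the convex hull of these allocations and $0$. Write $w_i=1-nz_i$, and let $Z_1,Z_2$ be the sums of the $z_i$ in the two groups. Then
\[
 \ip{x^j}w=\frac k4(1+\sigma-c_j),\qquad c_j=10^{-j}Z_1+10^{j-L-1}Z_2 .
\]

For $1\le l\le L$, the $l$-th \emph{interval} is $[1,2]\cdot10^{l-1}$ in group~1 and $[8,9]\cdot10^{l-1}$ in group~2. Under $\tD$, the variable $z_i$ has mass $\eta$ on each endpoint of each interval and is $0$ otherwise. As $n\E z_i\le2\lambda10^L\le1$, fact (V3) applies. Obtain $D$ by moving the mass of every right endpoint to the corresponding left endpoint. Then $D\succeq\tD$, and they are uniformly $\eta$-close.

Consider profiles in which one or two of the $z_i$ lie in intervals and the rest are zero. If only one group is involved, the maximizer is always $x^{L+1}$ for group~1 and always $x^0$ for group~2. Otherwise $(Z_1,Z_2)$ lies in a box formed by intervals $l$ and $l'$. On this box $Z_2/Z_1$ is never a power of $10$, so $c_j\ne c_{j+1}$ for all $j$. Since $c_j$ is convex in $j$, its minimizer is unique and constant on the box. There are three cases.
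\begin{itemize}
\item If $l+l'\le L$, then $c_l<1$, and a single allocation is the maximizer on the whole box.
\item If $l+l'\ge L+2$, then every $c_j>1+\sigma$, and the maximizer is $0$.
\item If $l+l'=L+1$, then $c_j>1+\sigma$ for $j\ne l$, while $c_l$ equals $0.9$, $1$, $1$, and $1.1$ at the four corners. The mixed difference is $\frac k4(0.1-\sigma)$. The maximizer is $x^l$ whenever one of the two coordinates is at its left endpoint.
\end{itemize}

Thus, under $D_{-i}$, a layer can separate the endpoints of an interval only if at least two other bidders have $z\ne0$. This has probability at most $(2\lambda L)^2$. Since $0\le h\le k$, Eqn.~\eqref{eq:layer} bounds the integral of $p-t$ over layers by $k$. Hence $S\le n\eta\cdot k(2\lambda L)^2$.

Next expand $R$ multilinearly in the signed measures $d\delta_i$, each of total variation at most $2L\eta$. Terms with three or more such factors total $O(k\lambda^3L^3)$. So do the terms with two factors in which a third bidder has $z\ne0$. The remaining terms are sums of mixed differences, and each pair from different groups has $L$ boxes of the third kind. Therefore
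\[
 \Loss\ge(1-2\lambda L)\lfloor n/3\rfloor^2\eta^2L\cdot\frac k4(0.1-\sigma)-O(k\lambda^3L^3)=\Omega\Big(k\lambda^2\log\frac1\lambda\Big).
\]
This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Applications in Sample Complexity}

Lemma~\ref{lem:identity} does not require dominance. We can therefore avoid shading the empirical distribution, which is one source of the logarithms in earlier bounds. Given $N$ i.i.d.\ samples from $D$, let $\hat E_i$ be uniform over bidder $i$'s $N$ samples and one additional zero. Let $\hat E$ be the product of the $\hat E_i$.

\begin{theorem}\label{thm:sample}
Let $K=1$ if $\X$ is downward-closed, and $K=k$ otherwise. For an absolute constant $C$ and every $D$,
\[
 \E\big[\OPT(D)-M_{\hat E}(D)\big]\le C\sqrt{nkK/N}.
\]
Hence $O(nk/\epsilon^2)$ samples for downward-closed constraints, and $O(nk^2/\epsilon^2)$ samples in general, give expected error at most $\epsilon$.
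\end{theorem}

Let $r=k/(nK)$. We may assume $N\ge1/r$, since otherwise the bound exceeds $k$. Define
\[
 \psi(x)=\frac{r^{1/2}+r^{-1/4}(x(1-x))^{3/4}}{\sqrt N},\qquad
 \zeta_i=\sup_{v\in[0,1]}\frac{|\hat E_i(v)-D_i(v)|}{\psi(D_i(v))},\qquad
 \kappa_i=\sup_{v\in[0,1]}\frac{D_i(v)}{\hat E_i(v)}\ge1 .
\]

\begin{lemma}\label{lem:moments}
The moments $\E\zeta_i^8$ and $\E\kappa_i^6$ are bounded by an absolute constant.
\end{lemma}
\begin{proof}
We may write $\hat E_i=(1+NG(D_i))/(N+1)$, where $G$ is the empirical CDF of $N$ uniform variables. The extra zero changes the CDF by at most $1/N\le\sqrt{r/N}$. The process $(G(x)-x)/(1-x)$ is a martingale. Doob's inequality and the eighth central moment of the binomial distribution give
\[
 \Big\|\sup_{x\le z}|G(x)-x|\Big\|_8=O\big(\sqrt{z/N}+1/N\big)\qquad\text{for }z\le\tfrac12 .
\]
Cover $[0,\frac12]$ by $[0,r]$ and the intervals $(2^{l-1}r,2^lr]$. On the $l$-th piece the supremum has norm $O(2^{l/2}\sqrt{r/N})$, while $\psi=\Omega(2^{3l/4}\sqrt{r/N})$. The ratios are summable. The range $[\frac12,1]$ is symmetric, so $\|\zeta_i\|_8=O(1)$.

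If $\kappa_i>z\ge4$, then for some $j\ge1$ with $zj<N+1$, fewer than $j$ uniform variables lie in $[0,zj/(N+1)]$. The expected number is at least $zj/2$. Chernoff's bound gives $\Pr[\kappa_i>z]\le\sum_{j\ge1}e^{-zj/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We first compare $\OPT(\hat E)$ with $\OPT(D)$. The expectation of $\hat E$ is the product distribution $\bar D$ obtained from $D$ by resetting each value to zero with probability $1/(N+1)$. So $\E\OPT(\hat E)\ge\E M_{\bar D}(\hat E)=\OPT(\bar D)$.

Running $M_D$ shows that $\OPT(\bar D)\ge(1-n/N)\OPT(D)$. If $\X$ is downward-closed, we can instead redraw each zero bid from the conditional law of the original value, run $M_D$, and serve and charge only the positive bids. This is truthful and gives $\OPT(\bar D)\ge(1-1/N)\OPT(D)$. In both cases the gap is at most $\sqrt{nkK/N}$.

It remains to bound $\OPT(\hat E)-M_{\hat E}(D)$. Fix the samples and apply Lemma~\ref{lem:identity} with $\tD=\hat E$. The extra zero makes all virtual values bounded. For a layer of bidder $i$, put $u=1-t$ and $\beta=\Pr[w_i\in J]$. Let $K_i=k+\sum_{j\ne i}x_j^{(i)}\kappa_j$. We claim that
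\begin{equation}\label{eq:three}
 F_i(s)\le\frac{\kappa_i}{1-s}\ \ (t\le s<1),\qquad \E_\tau u\le K_i,\qquad\sum_i\E_\tau\beta\le\frac k{1-\tau}.
\end{equation}
The first bound follows from $F_i\le\kappa_i\tF_i$ and (V1). The same facts give $\E w_j^\tau\ge-\kappa_j$, so the second follows from \eqref{eq:layer}. The third holds because $(1-\tau)\beta\le\Pr[w_i^\tau\in J]$, whose average over layers is $\E x_i(w^\tau)$. If $\X$ is downward-closed, then $t\ge0$, so \eqref{eq:three} holds with $\kappa_i=K_i=1$. We use these values in that case.

We have $|\delta_i(s)|\le\zeta_i\psi(F_i(s))$ and $|\Delta_i(J)|\le\zeta_i\psi(\beta)$. Also $1-F_i(s)\le\beta$ for $s>t$, and $u(1-\beta)\le\kappa_i$. Hence both $\int_t^1|\delta_i|$ and $(p-t)|\Delta_i(J)|$ are at most
\[
 \frac{\zeta_i}{\sqrt N}\Big(r^{1/2}u+4r^{-1/4}\kappa_i^{3/4}u^{1/4}\beta^{3/4}\Big).
\]
Apply $\sum_i\E_\tau$, H\"older's inequality, and \eqref{eq:three}. By \eqref{eq:first}, this yields $|f'(\tau)|\le\Lambda(\tau)$ and $|S|\le\Lambda(0)$, where
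\[
 \Lambda(\tau)=\frac1{\sqrt N}\bigg(r^{1/2}\sum_i\zeta_iK_i+4r^{-1/4}\Big(\frac k{1-\tau}\Big)^{3/4}\Big(\sum_i\zeta_i^4\kappa_i^3K_i\Big)^{1/4}\bigg).
\]
Thus $\OPT(\hat E)-M_{\hat E}(D)\le\int_0^1\Lambda(\tau)\,d\tau+2\Lambda(0)$.

The variable $K_i$ is independent of $(\zeta_i,\kappa_i)$ and has mean $O(K)$. By Lemma~\ref{lem:moments}, Cauchy--Schwarz, and Jensen's inequality, the expectation of the last bound is
\[
 O\Big(\frac{r^{1/2}nK+r^{-1/4}k^{3/4}(nK)^{1/4}}{\sqrt N}\Big)=O\Big(\sqrt{\frac{nkK}N}\Big).\qedhere
\]
\end{proof}

\paragraph{High Probability.}
For failure probability $\delta\le\frac12$, make $O(\log\frac1\delta)$ independent runs and select the best auction on $O(\frac{k^2}{\epsilon^2}\log\frac1\delta)$ fresh samples. By Markov's and Hoeffding's inequalities, $O(\frac{nkK}{\epsilon^2}\log\frac1\delta)$ samples suffice in total.

\end{document}
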